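\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{The}{Theorem}[subsection]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Def}[The]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Oh}{{\cal O}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\Box$\vspace{2ex}}
\newcommand{\step}[1]{\vspace{1ex}\noindent{\bf Step #1.}}
\begin{document}

\begin{center}
{\Large\bf The Bounded Approximation Property for Spaces of Holomorphic Functions\footnote{Mathematics Subject Classification: 32E30, 46A04, 46E10, 32U05, 30F15}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1ex}

\noindent{\small{\bf Abstract.} Let $X$ be a Stein manifold, and let $\Oh(X)$ be its nuclear Fr\'echet space of holomorphic functions. We settle Grothendieck's bounded approximation problem for this class of spaces in the negative. For every $n\geq 2$, there is a bounded Runge domain of holomorphy in $\C^n$ on which no sequence of finite rank operators converges pointwise to the identity. The same happens on an open Riemann surface. The tool is the Toeplitz concentration operator attached to large multiples of a bounded psh weight. It shows that such a sequence would carry out analytic continuation over regions prescribed by potential theory, and we make two of these regions overlap where the continuations disagree. In the second part of the paper, we prove that the answer is positive for every plane domain, through a linear summation method for Taylor series, and for every open Riemann surface of finite genus.}

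\vspace{3ex}

\subsection{Introduction}\label{sec:intro}

Let $X$ be a connected Stein manifold, and let $\Oh(X)$ be the space of holomorphic functions on $X$ with the topology of locally uniform convergence. This space has the {\bf bounded approximation property} if there are continuous linear operators $S_\nu:\Oh(X)\to\Oh(X)$ of finite rank such that $S_\nu f\to f$ for every $f\in\Oh(X)$ as $\nu\to+\infty$. For a separable Fr\'echet space, this is equivalent to the usual definition by equicontinuous nets. Our aim is to decide whether $\Oh(X)$ always has this property.

On a disc, one can take the partial sums of the Taylor series. On a star-shaped domain, the summation methods of Mittag-Leffler give formulae of the type
$$(\star)\hspace{8ex} f=\lim_{\nu\to+\infty}\ \sum_{|\alpha|\leq N_\nu}\partial^\alpha f(z_0)\,a_{\nu,\alpha},\hspace{8ex}$$
with holomorphic functions $a_{\nu,\alpha}$ independent of $f$. Any such formula implies the bounded approximation property, and so does any Schauder basis.

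Grothendieck ([Gro55]) asked whether every nuclear Fr\'echet space has the property. Counterexamples were found by Dubinsky ([Dub81]) and Vogt ([Vog83]). Vogt later gave one consisting of $C^\infty$ functions ([Vog10]), and Bonet ([Bon20]) realized abstract counterexamples as spaces of holomorphic functions with a specially chosen topology. For the spaces $\Oh(X)$ themselves, the published results known to us are positive and come from bases. A basis exists when $X$ is hyperconvex ([Zak74], [Ayt88]), when $X$ carries no nonconstant plurisubharmonic (psh) function bounded from above ([AKT89]), and when $X$ is a plane domain whose complement in the sphere is the disjoint union of a regular compact set and a polar one ([Zak70]). See also the problem note [ZSS78]. To our knowledge, the bounded approximation problem for $\Oh(X)$ has remained open in general, even for plane domains.

\vspace{1ex}

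The answer comes in two parts. First, the property can fail.

\begin{The}\label{The:intro1}
$(a)$ For every $n\geq 2$, there is a bounded pseudoconvex Runge domain $\Omega\subset\C^n$ such that $\Oh(\Omega)$ does not have the bounded approximation property.

$(b)$ There is an open Riemann surface $X$ such that $\Oh(X)$ does not have the bounded approximation property.
\end{The}

These spaces are therefore not isomorphic to complemented subspaces of any Fr\'echet space with a basis. On the domains in $(a)$, no formula $(\star)$ exists. Every holomorphic function on them is a limit of polynomials, but the polynomials cannot be chosen to depend linearly and continuously on the function. Indeed, a continuous operator with polynomial values has finite rank by Baire's theorem.

Second, nothing of the kind occurs in the plane, however irregular the boundary may be.

\begin{The}\label{The:intro2}
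Let $\Omega\subset\C$ be an arbitrary domain, and let $z_0\in\Omega$. There are integers $N_\nu$ and functions $a_{\nu,k}\in\Oh(\Omega)$ such that, for every $f\in\Oh(\Omega)$,
$$f=\lim_{\nu\to+\infty}\ \sum_{k=0}^{N_\nu}f^{(k)}(z_0)\,a_{\nu,k}\qquad\mbox{locally uniformly on }\Omega.$$
In particular, $\Oh(\Omega)$ has the bounded approximation property.
\end{The}

The last assertion extends to open Riemann surfaces of finite genus (Corollary \ref{Cor:genus}). Thus the range of dimensions in Theorem \ref{The:intro1} $(a)$ is optimal, and the surface in $(b)$ must have infinite genus.

The paper is arranged as follows. Section \ref{sec:Toeplitz} is based on the Toeplitz concentration operators which Popovici ([Pop06]), following Landau, Lindholm and Berndtsson ([Lan67], [Lin01], [Ber03]), applied to multiplier ideal sheaves. One cuts off a holomorphic function, projects it onto the Bergman space of a weight $m\psi$, and controls the correction by H\"ormander's estimate as $m\to+\infty$. We feed the resulting functions to the operators $S_\nu$ and obtain an obstruction to the bounded approximation property in terms of psh functions alone. In section \ref{sec:examples}, we construct manifolds on which the obstruction is present. Section \ref{sec:plane} proves Theorem \ref{The:intro2}, by showing that certain holomorphic hulls in $\Omega\times\C$ avoid the poles of the Cauchy kernel.

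\vspace{2ex}

\subsection{Concentration operators and analytic continuation}\label{sec:Toeplitz}

Throughout this section, $X$ is a connected Stein manifold, and $\|f\|_A:=\sup_A|f|$.

Fix a K\"ahler form $\omega$ on $X$. Composing a strictly psh exhaustion with convex increasing functions, we get smooth functions $\rho$ of arbitrarily fast growth such that $i\partial\dbar\rho+\mbox{Ric}(\omega)\geq\omega$. Put $d\mu=e^{-\rho}dV_\omega$. We use H\"ormander's $L^2$ estimate in the following form ([H\"or65], [Dem82]). If $\phi$ is psh on $X$ and $v$ is a $\dbar$-closed $(0,1)$-form, the equation $\dbar\xi=v$ has a solution with
\begin{equation}\label{eqn:Hormander}
\int_X|\xi|^2e^{-\phi}\,d\mu\leq\int_X|v|_\omega^2\,e^{-\phi}\,d\mu,
\end{equation}
provided the right-hand side is finite. Our weights will be multiples of the following functions.

\begin{Def}\label{Def:barrier}
Let $L\subset X$ be compact, let $\Gamma\subset X$ be closed, and let $0<t<1$. A {\bf barrier of height $t$ between $L$ and $\Gamma$} is a psh function $\psi:X\to[0,1]$ such that $\psi=0$ on a neighbourhood of $L$ and $\psi\geq t$ on a neighbourhood of $\Gamma$.
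\end{Def}

Let $\psi$ be such a barrier, and let $f\in\Oh(X\setminus\Gamma)$. Choose $\theta\in C^\infty(X)$ vanishing near $\Gamma$ such that $\psi\geq t$ on the support of $1-\theta$. Then choose $\rho$ so that $\theta f$ and $f\dbar\theta$, extended by zero across $\Gamma$, are square integrable for $d\mu$. Let $P_m$ be the orthogonal projection of $L^2(X,e^{-2m\psi}d\mu)$ onto its subspace of holomorphic functions. The {\bf concentration operator} is
$$T_mf:=P_m(\theta f)\in\Oh(X),\qquad m\geq1.$$
This is the operator of [Pop06], with a smooth cut-off in place of a characteristic function. Estimates of the kind given in the next lemma are also those by which Aytuna obtains interpolation inequalities in $\Oh(X)$ ([Ayt88], see [AS14, section 3]).

\begin{Lem}\label{Lem:concentration}
The functions $T_mf$ converge to $f$ locally uniformly on the open set $\{\psi<t\}$. The differences $d_m:=T_{m+1}f-T_mf$ satisfy
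$$\|d_m\|_L\leq C\,e^{-mt},\qquad \|d_m\|_K\leq C_K\,e^{m(1-t)}$$
for every compact set $K\subset X$, with constants independent of $m$.
\end{Lem}

\pf The function $\xi_m:=\theta f-T_mf$ is orthogonal to the holomorphic functions, so it is the solution of least norm of $\dbar\xi=f\dbar\theta$. Since $\psi\geq t$ on the support of $\dbar\theta$, estimate (\ref{eqn:Hormander}) gives
\begin{equation}\label{eqn:xi}
\int_X|\xi_m|^2e^{-2m\psi}\,d\mu\leq C\,e^{-2mt}.
\end{equation}
On $\{\psi<t\}$ we have $\xi_m=f-T_mf$. On each compact subset of this set, the upper semicontinuous function $\psi$ has a maximum less than $t$. The first assertion thus follows from (\ref{eqn:xi}) and the submean value inequality.

Next, $d_m=\xi_m-\xi_{m+1}$ is holomorphic on $X$. As $e^{-2m\psi}\leq e^2e^{-2(m+1)\psi}$, it satisfies (\ref{eqn:xi}) with a larger constant. We apply the submean value inequality again, using $\psi=0$ near $L$ and $\psi\leq1$ near $K$. \epf

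What matters is that the exponent $1-t$ does not depend on $K$. To exploit this, consider the relative extremal function of a nonempty open set $B\subset\subset X$:
$$h_B:=\sup\{\phi\ :\ \phi\mbox{ psh on }X,\ \ \phi\leq1,\ \ \phi\leq0\mbox{ on }B\}.$$
Let $h_{B,D}$ be defined in the same way on a domain $D$ with $B\subset D\subset\subset X$. Since $B$ is open, the upper semicontinuous regularization of $h_{B,D}$ belongs to the defining family, so $h_{B,D}$ is psh. As $D$ increases to $X$, these functions decrease to a psh function which is $\geq h_B$ and belongs to the family defining $h_B$. Hence $h_{B,D}$ decreases to $h_B$.

\begin{Prop}\label{Prop:continuation}
Let $S_\nu$ be continuous linear operators on $\Oh(X)$ converging pointwise to the identity. Let $B$ be a nonempty open set and $L\supset B$ a compact set such that
\begin{equation}\label{eqn:equi}
\|S_\nu g\|_B\leq C\,\|g\|_L,\qquad g\in\Oh(X),\ \nu\geq1.
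\end{equation}
Let $\psi$ be a barrier of height $t$ between $L$ and $\Gamma$, and let $f\in\Oh(X\setminus\Gamma)$. If $h_B(x)<t$, then $x\notin\Gamma$, the limits below exist, and
$$\lim_{\nu\to+\infty}\ \lim_{m\to+\infty}(S_\nu T_mf)(x)=f(x).$$
\end{Prop}

\pf We have $\psi(x)\leq h_B(x)<t$. So $x\notin\Gamma$, and $(T_mf)(x)\to f(x)$ by Lemma \ref{Lem:concentration}. Choose a domain $D\subset\subset X$ containing $B$ and $x$ such that $\tau:=h_{B,D}(x)<t$. By the Banach--Steinhaus theorem, there is a compact set $K$ such that $\|S_\nu g\|_D\leq C\|g\|_K$ for all $g$ and $\nu$. Lemma \ref{Lem:concentration} then gives
$$\|S_\nu d_m\|_B\leq C_1e^{-mt},\qquad\|S_\nu d_m\|_D\leq C_1e^{m(1-t)},$$
with $C_1$ independent of $\nu$ and $m$. In other words, $t+\frac1m\log(|S_\nu d_m|/C_1)$ belongs to the family defining $h_{B,D}$, unless it is identically $-\infty$. Consequently
$$|(S_\nu d_m)(x)|\leq C_1e^{-m(t-\tau)}.$$
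Thus $(S_\nu T_mf)(x)$ converges as $m\to+\infty$, uniformly in $\nu$. For fixed $m$, it tends to $(T_mf)(x)$ as $\nu\to+\infty$. The two limits can therefore be interchanged. \epf

So far the rank of $S_\nu$ has played no role. If it is finite, the inner limit depends only on the restriction of $f$ to $L$, and the operators $S_\nu$ continue $f$ analytically from $L$ to $x$. The value they produce cannot depend on the route taken. This is our obstruction. The underlying remark, that in a space with a continuous norm the operators $S_\nu$ all factor through a single seminorm, is also at the root of the abstract counterexamples ([Dub81], [Vog83]).

\begin{The}\label{The:obstruction}
Suppose there is a nonempty open set $B_1\subset\subset X$ with the following property. For every compact set $L_1\supset B_1$, there is a nonempty open set $B_2\subset\subset X$ such that, for every compact set $L_2\supset L_1\cup B_2$, one can find an open set $P\subset X\setminus L_1$, a point $x\in P$, and numbers $t_1,t_2\in(0,1)$ satisfying:

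\vspace{1ex}

$(i)$ the boundary of $P$ in $X$ is the union of two disjoint closed sets $\Gamma_1$, $\Gamma_2$;

$(ii)$ there is a barrier $\psi_i$ of height $t_i$ between $L_i$ and $\Gamma_i$, for $i=1,2$;

$(iii)$ $h_{B_i}(x)<t_i$, for $i=1,2$.

\vspace{1ex}

\noindent Then $\Oh(X)$ does not have the bounded approximation property.
\end{The}

\pf Suppose that continuous finite rank operators $S_\nu$ converge pointwise to the identity. By the Banach--Steinhaus theorem, there is a compact set $L_1\supset B_1$ such that (\ref{eqn:equi}) holds for $(B_1,L_1)$. Take the corresponding $B_2$, and then a compact set $L_2\supset L_1\cup B_2$ such that (\ref{eqn:equi}) holds for $(B_2,L_2)$. The hypothesis supplies $P$, $x$, $t_i$ and $\psi_i$.

By $(i)$, the open sets $X\setminus\Gamma_1$ and $X\setminus\Gamma_2$ cover $X$, and the characteristic function $\chi_P$ is locally constant on their intersection. The first Cousin problem is solvable on a Stein manifold, so there are $f_i\in\Oh(X\setminus\Gamma_i)$ such that
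$$f_1-f_2=\chi_P\qquad\mbox{on }X\setminus(\Gamma_1\cup\Gamma_2).$$
Let $T^i_m$ be the concentration operators associated with $\psi_i$ and $f_i$, and put $g_m:=T^1_mf_1-T^2_mf_2$. Proposition \ref{Prop:continuation}, applied twice, gives
\begin{equation}\label{eqn:one}
\lim_{\nu\to+\infty}\ \lim_{m\to+\infty}(S_\nu g_m)(x)=f_1(x)-f_2(x)=1.
\end{equation}

On the other hand, both barriers vanish on $L_1$, and $L_1$ does not meet $P$. By Lemma \ref{Lem:concentration}, $\|g_m\|_{L_1}\to0$. For fixed $\nu$, it follows that $\|S_\nu g_m\|_{B_1}\to0$. Since $X$ is connected, $\|\cdot\|_{B_1}$ is a norm on the finite dimensional range of $S_\nu$, and evaluation at $x$ is continuous on that range for this norm. So the inner limit in (\ref{eqn:one}) is zero for every $\nu$, a contradiction. \epf

\subsection{Failure of the bounded approximation property}\label{sec:examples}

We now prove Theorem \ref{The:intro1} by checking the hypothesis of Theorem \ref{The:obstruction} in two situations. Both use the following elementary construction.

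Fix $\eta:=1/100$. For an open disc $\Delta=D(c,r)$, write $\lambda\Delta:=D(c,\lambda r)$. Call a sequence of discs $\Delta_j=D(c_j,r_j)$ {\bf separated} in $D(0,R)$ if the closures of the discs $2\Delta_j$ are pairwise disjoint and lie in $D(0,R)$. For such a sequence, choose $\varepsilon_j>0$ with $\sum\varepsilon_j\log(4R/r_j)\leq\eta$, and set
$$u(z):=\sum_j\varepsilon_j\log\frac{|z-c_j|}{2R}.$$
We call $u$ a {\bf potential} of the sequence. It is subharmonic on $\C$, and
\begin{equation}\label{eqn:potential}
u<0\ \mbox{ on }D(0,R),\qquad u(c_j)=-\infty,\qquad u\geq-\eta\ \mbox{ outside }\bigcup_j{\textstyle\frac12}\Delta_j.
\end{equation}
In particular, $u\geq-\eta$ on a neighbourhood of each circle $\partial\Delta_j$.

\vspace{2ex}

\noindent{\bf $(a)$\ \ A bounded Runge domain}

\vspace{1ex}

We attach thin neighbourhoods of vertical and horizontal discs to a convex domain. The use of potentials with infinitely many weak poles for such a purpose is familiar from Sibony's example ([Sib75]).

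Let $R:=5^{20}$. Choose a sequence $\Delta_j=D(a_j,r_j)$, separated in $D(0,R)$, such that $2\Delta_j\subset D(1,\eta)\setminus\{1\}$ and $a_j\to1$. The discs $\Delta_j$ then shrink to the point $1$. Let $u$ be a potential of this sequence. For every $s\geq1$, choose an open disc $E_s$ centred at $a_s$ with
$$\overline{E}_s\subset{\textstyle\frac12}\Delta_s\cap\{u<-2\}.$$
Finally, choose a separated sequence $\Delta'_j=D(b_j,r'_j)$ such that every $2\Delta'_j$ lies in some $E_s$, and every $E_s$ contains infinitely many of them. Let $v$ be a potential of this second sequence. Put
$$q(w):=4|w|+\max\{u(w),-2\}+v(w),\qquad\varphi(z,w):=2|z|+u(z)+q(w)-3,$$
and let $\Omega$ be the connected component containing the origin of
$$\{(z,w)\in\C^2\ :\ |z|<R,\ \ |w|<2,\ \ \varphi(z,w)<0\}.$$
This bounded open set is a sublevel set of a psh function on $\C^2$. It is therefore pseudoconvex and Runge, and so is its component $\Omega$.

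The domain $\Omega$ contains the sets
$$\{2|z|+4|w|<3\},\qquad\{a_j\}\times D(0,2),\qquad D(0,R)\times\{b_j\},\qquad\overline{D}(0,{\textstyle\frac14})\times\overline{E}_s.$$
Indeed, $\varphi<0$ on the first set, $\varphi=-\infty$ on the next two, and $\varphi\leq\frac12+4(1+\eta)-5<0$ on the last one. All these sets are connected, and every set of one kind meets a set of the preceding kind.

Let $\Sigma:=\{1\}\cup\bigcup_j\partial\Delta_j$. Points of $\Sigma$ have modulus at least $1-\eta$, and $u,v\geq-\eta$ on $\Sigma$. For $(z,w)\in\Omega$, the inequality $\varphi<0$ therefore yields
\begin{eqnarray}
w\in\Sigma&\Longrightarrow&u(z)<-1+6\eta<-1/2,\label{eqn:w}\\
z\in\Sigma&\Longrightarrow&q(w)<1+3\eta<3/2.\label{eqn:z}
\end{eqnarray}
We also have
\begin{equation}\label{eqn:q}
q\geq4(1-\eta)-2-\eta=2-5\eta\qquad\mbox{near every circle }\partial\Delta'_j.
\end{equation}

\step{1} {\it Choice of $B_1$ and of the first barrier.} Let $B_1:=D(1,\eta)\times D(0,\frac18)$, which is relatively compact in $\{2|z|+4|w|<3\}$. Let $L_1\supset B_1$ be a compact subset of $\Omega$. The sets
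$$F_s:=\{u\geq-1/2\}\times\overline{\Delta}_s$$
are closed in $\C^2$. If infinitely many of them met $L_1$, then $L_1$ would contain a point $(z,1)$ with $u(z)\geq-1/2$, contrary to (\ref{eqn:w}). Fix $s$ with $F_s\cap L_1=\emptyset$, and define on $\Omega$
$$\psi_1(z,w):=\left\{\begin{array}{ll}\max\{0,\,1+2u(z)\}&\mbox{if }w\in\Delta_s,\\ 0&\mbox{otherwise.}\end{array}\right.$$
This function takes values in $[0,1]$ and vanishes outside $F_s$. Hence it vanishes near $L_1$ and, by (\ref{eqn:w}), near every point of $\Omega$ with $w\in\partial\Delta_s$. In particular, it is psh.

\step{2} {\it Choice of $B_2$ and of the second barrier.} Let $B_2:=D(0,\frac14)\times E_s\subset\subset\Omega$, and let $L_2\supset L_1\cup B_2$ be a compact subset of $\Omega$. By the same argument, with (\ref{eqn:z}) in place of (\ref{eqn:w}), the closed set $\overline{\Delta}_j\times\{q\geq3/2\}$ misses $L_2$ for all large $j$. Moreover, the compact set $\{1\}\times\overline{E}_s$ lies in $F_s$ and so misses $L_1$. Thus $\Delta_j\times E_s$ also misses $L_1$ for all large $j$. Fix an index $j$ with both properties and with $2\Delta'_j\subset E_s$. Define on $\Omega$
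$$\psi_2(z,w):=\left\{\begin{array}{ll}\frac18\max\{0,\,q(w)-\frac32\}&\mbox{if }z\in\Delta_j,\\ 0&\mbox{otherwise.}\end{array}\right.$$
As before, $\psi_2$ is psh by (\ref{eqn:z}) and vanishes near $L_2$. It takes values in $[0,1]$, because $q\leq8$ on $D(0,2)$.

\step{3} {\it Verification of $(i)$--$(iii)$.} Put
$$P:=\Omega\cap(\Delta_j\times\Delta'_j),\qquad x:=(a_j,b_j),\qquad t_1:=4/5,\qquad t_2:=1/20.$$
Then $x\in P$ and $P\cap L_1=\emptyset$. By (\ref{eqn:z}) and (\ref{eqn:q}), the torus $\partial\Delta_j\times\partial\Delta'_j$ does not meet $\Omega$. The boundary of $P$ in $\Omega$ is therefore the union of the disjoint, relatively closed sets
$$\Gamma_1:=\Omega\cap(\partial\Delta_j\times\Delta'_j),\qquad\Gamma_2:=\Omega\cap(\Delta_j\times\partial\Delta'_j).$$
Near $\Gamma_1$ we have $\psi_1\geq1-2\eta>t_1$, by (\ref{eqn:potential}). Near $\Gamma_2$ we have $\psi_2\geq\frac18(\frac12-5\eta)>t_2$, by (\ref{eqn:q}). This proves $(i)$ and $(ii)$.

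For $(iii)$, restrict the functions defining $h_{B_1}$ to the disc $\{a_j\}\times D(0,2)$, and those defining $h_{B_2}$ to the disc $D(0,R)\times\{b_j\}$. The three circles theorem gives
$$h_{B_1}(x)\leq\frac{\log(8|b_j|)}{\log16}\leq\frac{\log8.08}{\log16}<\frac45,\qquad h_{B_2}(x)\leq\frac{\log(4|a_j|)}{\log(4R)}<\frac{\log5}{\log R}=\frac1{20}.$$

Theorem \ref{The:obstruction} now proves Theorem \ref{The:intro1} $(a)$ for $n=2$. For $n>2$, take $\Omega\times\D^{n-2}$, where $\D$ is the unit disc. The space $\Oh(\Omega)$ is complemented in $\Oh(\Omega\times\D^{n-2})$, and the bounded approximation property passes to complemented subspaces. \epf

\noindent{\bf $(b)$\ \ A Riemann surface}

\vspace{1ex}

Here we attach infinitely many long handles to a punctured disc, and make a small hole in the middle of each handle.

Choose radii $0<\varrho_0<\varrho_1<\dots$ tending to $1$. Let $A_0:=\{|z|<\varrho_0\}$ and $A_s:=\{\varrho_{s-1}<|z|<\varrho_s\}$ for $s\geq1$, and pick points $c_s\in A_s$. Let $(s(j))_{j\geq1}$ be a sequence of positive integers in which every positive integer occurs infinitely often. Choose discs $\Delta_j^\pm=D(p_j^\pm,r_j)$, forming together a separated sequence in $\D$, such that
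$$2\Delta_j^+\subset A_0\setminus\{c_0\},\qquad2\Delta_j^-\subset A_{s(j)}\setminus\{c_{s(j)}\},\qquad|p_j^+-c_0|+|p_j^--c_{s(j)}|\to0.$$
Within $\D$, these discs accumulate only at the points $c_s$. Let $u$ be a potential of the sequence, and choose $\ell_j\geq j+2$ so large that
\begin{equation}\label{eqn:deep}
u<-1\qquad\mbox{on the discs }\ 3e^{-\ell_j}\Delta_j^\pm.
\end{equation}
Let $X_0$ be the domain obtained from $\D$ by removing the points $c_s$ and the closures of the discs $2e^{-\ell_j}\Delta_j^\pm$. Put
$$\Pi_j:=\{\zeta\in\C\ :\ e^{-\ell_j}<|\zeta|<e^{\ell_j},\ \ |\zeta-1|>e^{-\ell_j}\}.$$
Glue each $\Pi_j$ to $X_0$ by the identifications
$$z=p_j^++r_je^{-\ell_j}\zeta\quad\mbox{for }|\zeta|>2,\qquad z=p_j^-+r_je^{-\ell_j}\zeta^{-1}\quad\mbox{for }|\zeta|<1/2.$$
The result is a connected open Riemann surface $X$, hence a Stein manifold. The family $(\Pi_j)$ is locally finite in $X$. The outer and inner boundary circles of $\Pi_j$ correspond to $\partial\Delta_j^+$ and $\partial\Delta_j^-$, respectively. Nothing is glued to the third circle.

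\step{1} {\it Two estimates of harmonic measure.} Let $\phi\leq1$ be subharmonic on $X$, with $\phi\leq0$ on the circle $C_s:=\{|z|=\varrho_s\}\subset X_0$ for some $s\geq0$. On the plane domain $X_0\cap\{|z|<\varrho_s\}$, the function $\phi+u$ is subharmonic and bounded from above. By (\ref{eqn:deep}), its upper limit is nonpositive at every boundary point other than $c_0,\dots,c_s$. The extended maximum principle gives $\phi+u\leq0$ on this domain. Hence
\begin{equation}\label{eqn:circles}
\phi\leq\eta\qquad\mbox{on every circle }\partial\Delta_j^\pm\mbox{ enclosed by }C_s.
\end{equation}

Next, consider the harmonic functions on $\Pi_j$
$$\alpha_j:=\frac13+\frac{\log|\zeta|+\log|\zeta-1|}{3\ell_j},\qquad\beta_j:=\frac13+\frac{\log|\zeta|-2\log|\zeta-1|}{3\ell_j}.$$
Up to errors which tend to zero uniformly as $j\to+\infty$, they take the following values:
$$\begin{array}{c|c|c|c|c|c}
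&|\zeta|=e^{\ell_j}&|\zeta|=e^{-\ell_j}&|\zeta-1|=e^{-\ell_j}&|\zeta|=e^{-\ell_j/2}&|\zeta|=e^{-\ell_j/4}\\ \hline
\alpha_j&1&0&0&1/6&1/4\\
\beta_j&0&0&1&1/6&1/4
\end{array}$$

\step{2} {\it The sets $B_i$ and the barriers.} Let $B_1\subset\subset X$ be an open neighbourhood of $C_0$, and let $L_1\supset B_1$ be compact. A compact neighbourhood $L$ of $L_1$ meets only finitely many $\Pi_j$, so $\sup_{L\cap X_0}|z|<1$. Choose $M>0$ with $1+M\log|z|\leq0$ on $L\cap X_0$, and put
$$\psi_1:=\max\{0,\ 1+M\log|z|+u\}\qquad\mbox{on }X_0.$$
By (\ref{eqn:deep}), $\psi_1$ extends by zero to a subharmonic function $X\to[0,1]$. It vanishes near $L_1$. Fix $s\geq1$ with $M\log\varrho_{s-1}\geq-\eta$, and let $B_2\subset\subset X$ be an open neighbourhood of $C_s$.

Now let $L_2\supset L_1\cup B_2$ be compact. From here on, $j$ is a sufficiently large index with $s(j)=s$. The closure of $\Pi_j$ in $X$ then misses $L_2$. The function
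$$\psi_2:=\max\{0,\ \beta_j-\eta\}\qquad\mbox{on }\Pi_j$$
is at most $1$ and vanishes near the outer and inner circles. It therefore extends by zero to a subharmonic function $X\to[0,1]$, which vanishes near $L_2$.

\step{3} {\it Verification of $(i)$--$(iii)$.} In the coordinate $\zeta$ of $\Pi_j$, put
$$P:=\{e^{-\ell_j}<|\zeta|<e^{-\ell_j/4}\},\qquad x:=e^{-\ell_j/2},\qquad t_1:=9/10,\qquad t_2:=1/5.$$
The annulus $P$ misses $L_1$, and its boundary consists of the circles $\Gamma_1:=\partial\Delta_j^-$ and $\Gamma_2:=\{|\zeta|=e^{-\ell_j/4}\}$. We have $\psi_1\geq1-2\eta>t_1$ near $\Gamma_1$, and $\psi_2\geq\frac14-\eta-o(1)>t_2$ near $\Gamma_2$.

If $\phi$ belongs to the family defining $h_{B_1}$, then $\phi\leq\eta$ on the outer circle of $\Pi_j$, by (\ref{eqn:circles}). The maximum principle gives $\phi\leq\eta+1-\alpha_j+o(1)$ on $\Pi_j$. If $\phi$ belongs to the family defining $h_{B_2}$, then $\phi\leq\eta$ on both the outer and the inner circle, so $\phi\leq\eta+\beta_j+o(1)$ on $\Pi_j$. The errors do not depend on $\phi$. Thus
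$$h_{B_1}(x)\leq{\textstyle\frac56}+\eta+o(1)<t_1,\qquad h_{B_2}(x)\leq{\textstyle\frac16}+\eta+o(1)<t_2.$$
Theorem \ref{The:obstruction} applies, and Theorem \ref{The:intro1} $(b)$ is proved. \epf

\subsection{Linear summation on plane domains}\label{sec:plane}

This last section is devoted to Theorem \ref{The:intro2}. After the change of variable $z\mapsto c/(z-z_0)$ with a small $c>0$, we may assume that $\Omega$ is a domain in the Riemann sphere, that $z_0=\infty$, and that the complement $E$ of $\Omega$ is a nonempty compact subset of $\D$.

As in the classical Borel--Okada principle, it is enough to approximate the Cauchy kernel $1/(z-w)$. We do so on the Stein manifold $Z:=\Omega\times\C$. For a compact set $Y\subset Z$, let $\widehat Y$ be its $\Oh(Z)$-convex hull. The main point is the following.

\begin{Prop}\label{Prop:hull}
There is an open neighbourhood $W$ of $\Omega\times E$ in $Z$ such that, for every compact set $Y\subset W$, the hull $\widehat Y$ does not meet the diagonal $\{z=w\}$.
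\end{Prop}

We need Rossi's local maximum principle ([Ros60]) in its psh form, and recall the well-known proof (cf. [Ros06]).

\begin{Lem}\label{Lem:Rossi}
Let $Y\subset Z$ be compact and $V\subset Z$ open. Let $\Phi$ be upper semicontinuous on $\overline V$ and psh on $V$. If $\Phi\leq0$ on $Y\cap\overline V$ and on $\widehat Y\cap\partial V$, then $\Phi\leq0$ on $\widehat Y\cap\overline V$.
\end{Lem}

\pf For $\varepsilon>0$, put $\Psi:=\max\{\Phi,\varepsilon\}$ on $V$ and $\Psi:=\varepsilon$ elsewhere. This function is constant near $\widehat Y\cap\partial V$. Hence it is psh near the closure of some open set $N$ with $\widehat Y\subset N\subset\subset Z$. There is a smooth psh function $\chi$ on $Z$ which is negative on $\widehat Y$ and positive outside $N$ ([H\"or90, Theorem 5.1.6]). For large $A$, the function $\max\{\Psi,A\chi\}$ on $N$ extends by $A\chi$ to a psh function on $Z$. It equals $\Psi$ on $\widehat Y$, and $\varepsilon$ on $Y$. On a Stein manifold, psh hulls and holomorphic hulls coincide, so $\Psi\leq\varepsilon$ on $\widehat Y$. \epf

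We also use two classical facts of plane potential theory (see [Ran95], [AG01]). The first is Evans' theorem: a nonempty compact polar set carries a probability measure $\sigma$ such that $\int\log|z-w|\,d\sigma(w)=-\infty$ at every point $z$ of the set. The second is Lebesgue's lemma: if a plane set is thin at $x$, there are arbitrarily small circles centred at $x$ which miss it. Recall that polar sets are thin at every point, that $\{g\leq c\}$ is thin at $x$ if $g$ is subharmonic and $c<g(x)$, and that a finite union of sets thin at $x$ is thin at $x$.

\begin{Def}
A {\bf cell} is a pair $(G,G')$, where $G\subset\C$ is a bounded domain with smooth boundary such that $\partial G\subset\Omega$ and $G\cap E\neq\emptyset$, and $G'$ is a compact subset of $G$. A subset of $Z$ {\bf respects} the cell if all its points $(z,w)$ lying in $\overline G\times\overline G$ satisfy $w\in G'$.
\end{Def}

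The next lemma replaces a cell by finitely many cells lying as close to $E$ as we wish.

\begin{Lem}\label{Lem:cells}
Let $(G,G')$ be a cell, and let $K\subset\Omega$ be compact. There are a closed subset $F$ of $Z$, contained in $(\overline G\setminus E)\times(\overline G\setminus E)$, and a finite, possibly empty, family of cells $(H,H')$ with $\overline H\cap K=\emptyset$, such that the following holds. If $Y\subset Z\setminus F$ is compact and $\widehat Y$ respects $(G,G')$, then:

\vspace{1ex}

$(a)$ $\widehat Y$ respects all the cells $(H,H')$;

$(b)$ every $z\in\overline G$ with $(z,z)\in\widehat Y$ belongs to one of the domains $H$.
\end{Lem}

\pf Let $V:=(G\setminus E)\times G$. Its closure in $Z$ is $\overline V=(\overline G\setminus E)\times\overline G$. We will construct a function $\Phi$, upper semicontinuous on $\overline V$ and psh on $V$, such that
\begin{equation}\label{eqn:Phi}
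\Phi\leq0\ \mbox{ on }\partial G\times G',\qquad\Phi(z,w)<0\ \mbox{ whenever }w\in E.
\end{equation}
The set $F:=\{\Phi\geq0\}\subset\overline V$ is then closed and has the required location. If $Y$ is as in the statement, we have $\widehat Y\cap\partial V\subset\partial G\times G'$, because $\widehat Y$ respects the cell. Lemma \ref{Lem:Rossi} thus gives
\begin{equation}\label{eqn:onhull}
\Phi\leq0\qquad\mbox{on }\widehat Y\cap\overline V.
\end{equation}

\step{1} {\it The polar case.} Suppose that the compact set $E\cap G$ is polar. Take a function as in Evans' theorem and subtract the harmonic extension of its values on $\partial G$. We get a negative subharmonic function $p$ on $G$, harmonic on $G\setminus E$, equal to $-\infty$ on $E\cap G$, and with boundary values $0$. Choose $\delta>0$ with $p\leq-\delta$ on $G'$. The function
$$\Phi(z,w):=p(w)-p(z)+\delta$$
satisfies (\ref{eqn:Phi}) and is positive on the diagonal. By (\ref{eqn:onhull}), the lemma holds with the empty family of cells.

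\step{2} {\it The new domains in the nonpolar case.} Suppose now that $E\cap G$ is not polar. Let $1-g$ be its Green equilibrium potential in $G$, normalized to equal $1$ quasi-everywhere on $E\cap G$, and put $g=1$ on $\partial G$. Thus $g$ is subharmonic with $0\leq g<1$ on $G$, harmonic on $G\setminus E$, continuous on $\overline G\setminus E$, and zero on $E\cap G$ outside a polar set. Since $\Omega$ is connected and contains $\infty$, every component of $G\setminus E$ has boundary points on $\partial G$. Hence $g>0$ on $\overline G\setminus E$. Choose $\kappa,t\in(0,1)$ such that
$$g\leq\kappa^2\ \mbox{ on }G',\qquad g>t\ \mbox{ on }K\cap\overline G.$$
We claim that $E\cap G$ is covered by finitely many smoothly bounded domains $H\subset\subset G\setminus K$, each meeting $E$, such that
\begin{equation}\label{eqn:H}
\partial H\subset\Omega,\qquad\min_{\partial H}g>\kappa\,\max_{\overline H}g.
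\end{equation}

The set $I:=\{x\in E\cap G:g(x)\geq t\}$ is compact. For $x\in I$, the set $(E\cap G)\cup\{g\leq\sqrt\kappa\,g(x)\}$ differs from $\{g\leq\sqrt\kappa\,g(x)\}$ by a polar set, so it is thin at $x$. By Lebesgue's lemma and upper semicontinuity, there is a disc $H_x\subset\subset G\setminus K$ centred at $x$ such that
$$\partial H_x\subset\Omega,\qquad g>\sqrt\kappa\,g(x)\ \mbox{ on }\partial H_x,\qquad g<g(x)/\sqrt\kappa\ \mbox{ on }\overline H_x.$$
These discs satisfy (\ref{eqn:H}). Finitely many of them, say $H_1,\dots,H_k$, cover $I$. The rest of $E\cap G$ lies in the open set
$$G_0:=\{g<t\}\setminus(\overline H_1\cup\dots\cup\overline H_k),$$
which is relatively compact in $G$ and misses $K$. A point $y\in\partial G_0$ either lies on one of the circles $\partial H_i$, or lies outside all the $\overline H_i$ and satisfies $g(y)\geq t$. In the latter case $y\notin I$, so $y\notin E$. In both cases $y\in\Omega$ and $g(y)>\kappa t$. As $g$ is continuous off $E$, it follows that
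$$\{y\in\overline G_0\ :\ y\in E\ \mbox{ or }\ g(y)\leq\kappa t\}$$
is a compact subset of $G_0$. Enclose it in a smoothly bounded open set $G_1\subset\subset G_0$. Then $\partial G_1\subset\Omega$, $g>\kappa t$ on $\partial G_1$, and $g<t$ on $\overline G_1$. The components of $G_1$ which meet $E$, together with $H_1,\dots,H_k$, prove the claim.

\step{3} {\it The function $\Phi$ in the nonpolar case.} With unions taken over the domains just found, the set
$$Q:=\Big(G'\setminus\bigcup H\Big)\cup\bigcup\partial H$$
is compact in $G\setminus E$. Replace $E\cap G$, in the definition of $g$, by a smoothly bounded compact neighbourhood of it. This gives a function $\tilde g\leq g$ which is continuous on $\overline G$, subharmonic on $G$, and zero on $E\cap G$. As the neighbourhood shrinks to $E\cap G$, the function $\tilde g$ increases to $g$ locally uniformly on $G\setminus E$; this is Wiener's solution of the Dirichlet problem by exhaustion. We can therefore arrange that $\tilde g>\kappa g$ on $Q$. Put
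$$\Phi(z,w):=\tilde g(w)-\kappa^2g(z),\qquad H':=\Big\{w\in\overline H\ :\ \tilde g(w)\leq\kappa^2\max_{\overline H}g\Big\}.$$
Then $\Phi$ is continuous on $\overline V$, psh on $V$, and satisfies (\ref{eqn:Phi}). On $\partial H$ we have $\tilde g>\kappa g>\kappa^2\max_{\overline H}g$ by (\ref{eqn:H}). So $H'$ is a compact subset of $H$, and $(H,H')$ is a cell.

Inequality (\ref{eqn:onhull}) reads $\tilde g(w)\leq\kappa^2g(z)$ on $\widehat Y\cap\overline V$, which gives $(a)$. If $z\in\overline G$ and $(z,z)\in\widehat Y$, then $z\in G'$ and $\tilde g(z)\leq\kappa^2g(z)$. Hence $z\notin Q$, which gives $(b)$. \epf

\noindent{\it Proof of Proposition \ref{Prop:hull}.} Let $K_1\subset K_2\subset\dots$ be compact subsets of $\Omega$ whose interiors exhaust $\Omega$. Let generation $0$ consist of the single cell $(D(0,2),\overline\D)$. Generation $k$ is obtained by applying Lemma \ref{Lem:cells}, with $K=K_k$, to every cell of generation $k-1$. Each generation is finite. For $k\geq1$, the sets $F$ attached to the cells of generation $k$ miss $K_k\times\C$. So the sets $F$ of all generations form a locally finite family of closed subsets of $Z$, and
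$$W:=(\Omega\times\D)\setminus\bigcup F$$
is an open neighbourhood of $\Omega\times E$.

Let $Y\subset W$ be compact. Since $|w|<1$ on $\widehat Y$, the hull respects the initial cell. By $(a)$ and induction, it respects all the cells. If $(z,z)\in\widehat Y$, then by $(b)$ the point $z$ lies in a domain of every generation. It then lies outside every $K_k$, which is impossible since $z\in\Omega$. \epf

\noindent{\bf Proof of Theorem \ref{The:intro2}.} Let $(Y_\nu)$ be an increasing sequence of compact subsets of $W$ whose interiors exhaust $W$. By Proposition \ref{Prop:hull}, the function $1/(z-w)$ is holomorphic near $\widehat Y_\nu$. By the Oka--Weil theorem, it is a uniform limit on $Y_\nu$ of functions in $\Oh(Z)$. Truncating their Taylor series in $w$, we find $b_{\nu,k}\in\Oh(\Omega)$ such that
\begin{equation}\label{eqn:kernel}
\Big|\frac1{z-w}-\sum_{k=1}^{N_\nu}b_{\nu,k}(z)\,w^{k-1}\Big|\leq\frac1\nu,\qquad(z,w)\in Y_\nu.
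\end{equation}
For $f\in\Oh(\Omega)$ with expansion $\sum_{k\geq0}c_k(f)z^{-k}$ at infinity, put
$$S_\nu f:=c_0(f)+\sum_{k=1}^{N_\nu}c_k(f)\,b_{\nu,k}.$$

Given a compact set $K\subset\Omega$, choose a smoothly bounded open neighbourhood $N$ of $E$ with $K\times\overline N\subset W$ and $K\cap\overline N=\emptyset$. For $z\in K$ and $k\geq1$, Cauchy's formula gives
$$f(z)=c_0(f)+\frac1{2\pi i}\int_{\partial N}\frac{f(w)}{z-w}\,dw,\qquad c_k(f)=\frac1{2\pi i}\int_{\partial N}w^{k-1}f(w)\,dw.$$
For large $\nu$ we have $K\times\partial N\subset Y_\nu$, and (\ref{eqn:kernel}) yields
$$\|f-S_\nu f\|_K\leq\frac{\mbox{length}(\partial N)}{2\pi\nu}\,\|f\|_{\partial N}.$$
Hence $S_\nu f\to f$. In the original variable, $c_k(f)$ is a fixed multiple of $f^{(k)}(z_0)$, so this is the stated formula. \epf

We finish by transferring the result to surfaces of finite genus. This uses once more the cut-off and correction procedure of section \ref{sec:Toeplitz}.

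\begin{Cor}\label{Cor:genus}
If $X$ is an open Riemann surface of finite genus, then $\Oh(X)$ has the bounded approximation property.
\end{Cor}

\pf Choose a domain $D\subset\subset X$ with real analytic boundary, of the same genus as $X$, such that $X\setminus D$ has no compact component. The finitely many components of $X\setminus\overline D$ are planar. Attaching discs along their boundary curves, we get open surfaces of genus zero, which are plane domains by Koebe's theorem. Let $X'$ be their disjoint union. By Theorem \ref{The:intro2}, $\Oh(X')$ has the bounded approximation property.

The open set $X\setminus\overline D$ has compact complement in both $X$ and $X'$. Let $\theta$ be a smooth function on $X$ which vanishes near $\overline D$ and equals $1$ outside a compact set. We regard it as a function on $X'$ too. Fix measures $d\mu$ as in (\ref{eqn:Hormander}) on $X$ and on $X'$. Define continuous linear maps $T:\Oh(X)\to\Oh(X')$ and $T':\Oh(X')\to\Oh(X)$ by the formula $f\mapsto\theta f-\xi$, where $\xi$ is the solution of least norm of $\dbar\xi=f\dbar\theta$ on the target surface. By (\ref{eqn:Hormander}), the norm of $\xi$ is controlled by the supremum of $|f|$ on the compact support of $\dbar\theta$.

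If $\xi$ and $\xi'$ are the two successive corrections, then
$$f-T'Tf=(1-\theta^2)f+\theta\xi+\xi'.$$
By the submean value inequality, there is consequently one compact set $L\subset X$ such that $\|f-T'Tf\|_K\leq C_K\|f\|_L$ for all compact sets $K\subset X$. By Montel's theorem, $\mbox{Id}-T'T$ maps a neighbourhood of zero to a relatively compact set. The Riesz theory of compact operators on locally convex spaces ([Ler50]) gives a closed subspace ${\cal F}\subset\Oh(X)$ of finite codimension on which $T'T$ is an automorphism. Thus $T$ embeds ${\cal F}$ as a complemented subspace of $\Oh(X')$. So ${\cal F}$ has the bounded approximation property, and so does $\Oh(X)$. \epf

\vspace{3ex}

\noindent{\bf\Large References}

\vspace{1ex}

{\parindent0pt\parskip1ex

[AG01] \, D. H. Armitage, S. J. Gardiner --- {\it Classical Potential Theory} --- Springer, London, 2001.

[AKT89] \, A. Aytuna, J. Krone, T. Terzio\u glu --- {\it Complemented Infinite Type Power Series Subspaces of Nuclear Fr\'echet Spaces} --- Math. Ann. {\bf 283} (1989), 193--202.

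[AS14] \, A. Aytuna, A. Sadullaev --- {\it Parabolic Stein Manifolds} --- Math. Scand. {\bf 114} (2014), 86--109; arXiv:1112.1626.

[Ayt88] \, A. Aytuna --- {\it On Stein Manifolds $M$ for Which $\Oh(M)$ Is Isomorphic to $\Oh(\Delta^n)$ as Fr\'echet Spaces} --- Manuscripta Math. {\bf 62} (1988), 297--315.

[Ber03] \, B. Berndtsson --- {\it Bergman Kernels Related to Hermitian Line Bundles over Compact Complex Manifolds} --- Contemp. Math. {\bf 332} (2003), 1--17.

[Bon20] \, J. Bonet --- {\it Every Separable Complex Fr\'echet Space with a Continuous Norm Is Isomorphic to a Space of Holomorphic Functions} --- arXiv:2002.12677.

[Dem82] \, J.-P. Demailly --- {\it Estimations $L^2$ pour l'op\'erateur $\dbar$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete} --- Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 15} (1982), 457--511.

[Dub81] \, E. Dubinsky --- {\it Nuclear Fr\'echet Spaces without the Bounded Approximation Property} --- Studia Math. {\bf 71} (1981), 85--105.

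[Gro55] \, A. Grothendieck --- {\it Produits tensoriels topologiques et espaces nucl\'eaires} --- Mem. Amer. Math. Soc. {\bf 16} (1955).

[H\"or65] \, L. H\"ormander --- {\it $L^2$ Estimates and Existence Theorems for the $\dbar$ Operator} --- Acta Math. {\bf 113} (1965), 89--152.

[H\"or90] \, L. H\"ormander --- {\it An Introduction to Complex Analysis in Several Variables} --- 3rd edition, North-Holland, Amsterdam, 1990.

[Lan67] \, H. J. Landau --- {\it Necessary Density Conditions for Sampling and Interpolation of Certain Entire Functions} --- Acta Math. {\bf 117} (1967), 37--52.

[Ler50] \, J. Leray --- {\it Valeurs propres et vecteurs propres d'un endomorphisme compl\`etement continu d'un espace vectoriel \`a voisinages convexes} --- Acta Sci. Math. Szeged {\bf 12} (1950), 177--186.

[Lin01] \, N. Lindholm --- {\it Sampling in Weighted $L^p$ Spaces of Entire Functions in $\C^n$ and Estimates of the Bergman Kernel} --- J. Funct. Anal. {\bf 182} (2001), 390--426.

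[Pop06] \, D. Popovici --- {\it Effective Local Finite Generation of Multiplier Ideal Sheaves} --- arXiv preprint, March 2006.

[Ran95] \, T. Ransford --- {\it Potential Theory in the Complex Plane} --- Cambridge University Press, 1995.

[Ros06] \, J.-P. Rosay --- {\it Polynomial Convexity and Rossi's Local Maximum Principle} --- Michigan Math. J. {\bf 54} (2006), 427--438.

[Ros60] \, H. Rossi --- {\it The Local Maximum Modulus Principle} --- Ann. of Math. {\bf 72} (1960), 1--11.

[Sib75] \, N. Sibony --- {\it Prolongement des fonctions holomorphes born\'ees et m\'etrique de Carath\'eodory} --- Invent. Math. {\bf 29} (1975), 205--230.

[Vog83] \, D. Vogt --- {\it An Example of a Nuclear Fr\'echet Space without the Bounded Approximation Property} --- Math. Z. {\bf 182} (1983), 265--267.

[Vog10] \, D. Vogt --- {\it A Nuclear Fr\'echet Space Consisting of $C^\infty$-Functions and Failing the Bounded Approximation Property} --- Proc. Amer. Math. Soc. {\bf 138} (2010), 1421--1423.

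[Zak70] \, V. P. Zakharyuta --- {\it Spaces of Functions of One Variable, Analytic in Open Sets and on Compacta} --- Mat. Sb. {\bf 82} (1970), 84--98.

[Zak74] \, V. P. Zakharyuta --- {\it Extremal Plurisubharmonic Functions, Hilbert Scales, and the Isomorphism of Spaces of Analytic Functions of Several Variables, I, II} --- Teor. Funktsii Funktsional. Anal. i Prilozhen. {\bf 19} (1974), 133--157; {\bf 21} (1974), 65--83.

[ZSS78] \, V. P. Zakharyuta, O. S. Semiguk, N. I. Skiba --- {\it Spaces of Analytic Functions (Isomorphisms, Bases)} --- in: 99 Unsolved Problems in Linear and Complex Analysis, Zap. Nauchn. Sem. LOMI {\bf 81} (1978), 25--28.

}

\end{document}
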